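# Smooth Moduli Spaces of Singular Yamabe Metrics on the Three-Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazzeo, Pollack and Uhlenbeck proved that the complete conformal metrics of constant positive scalar curvature on the complement of $k$ points in the sphere form a locally real analytic variety of formal dimension $k$. We show that on the three-sphere this entire variety is a real analytic manifold of dimension $k$ whenever the points are numerous and well distributed. Nothing is assumed about necksizes, and the conformal class is not perturbed. Every finite set is contained in a set with this property, and $k$ random points have it with probability tending to one. For the same singular sets, a metric is determined by its refined asymptotics. The proof rests on a Carleman estimate whose weight is built from the solution.

## I. Introduction

Let $\Lambda\subset\mathbb S^n$ consist of $k\ge2$ points. Schoen [S] showed that $\mathbb S^n\setminus\Lambda$ carries complete metrics of scalar curvature $n(n-1)$ conformal to the round metric $g_0$. By the work of Caffarelli, Gidas and Spruck [CGS], every end of such a metric is asymptotic to a periodic Delaunay metric.

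The space $\mathcal M_\Lambda$ of all these metrics was studied by Mazzeo, Pollack and Uhlenbeck. Their main result [MPU1, Theorem 1.4] is that it is locally a real analytic variety of formal dimension $k$. The formal dimension is only an index. They showed that $\mathcal M_\Lambda$ is actually a $k$-dimensional real analytic manifold near $g$ if $g$ is *nondegenerate*, meaning that $L_g=\Delta_g+n$ has no $L^2$ nullspace [MPU1, Corollary 5.5]. To obtain a manifold without this hypothesis, they perturbed the conformal class and kept the necksizes bounded below.

A weaker condition appears when the points are allowed to move. One calls $g$ *unmarked nondegenerate* if no nonzero solution of $L_g\phi=0$ is $O(\operatorname{dist}_{g_0}(\cdot,\Lambda)^\gamma)$ for some $\gamma>1$. Near such a metric, the union $\mathcal M_k$ of the spaces $\mathcal M_\Lambda$ over all $k$-point sets is a real analytic manifold of dimension $k(n+1)$, on which the points depend analytically [MPU2, §4].

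Nondegeneracy in one sense or the other has been established for many metrics obtained by gluing. These include the dipoles of [MPU2], the solutions with small necks of Mazzeo and Pacard [MP], the end-to-end sums of Ratzkin [R], and the recent constructions of Li and Zhang [LZ]. Korevaar, Mazzeo, Pacard and Schoen [KMPS, §7] treated metrics near certain ends of $\mathcal M_k$. All these results concern a neighborhood of a limiting configuration. We know of no earlier result giving the smoothness of the whole of $\mathcal M_\Lambda$ for any set of four or more points.

In this paper we obtain such a result when $n=3$. Writing $g=u^4g_0$, the equation is

$$Pu=\tfrac34u^5\quad\text{on }\mathbb S^3\setminus\Lambda,\qquad P=-\Delta_{g_0}+\tfrac34.\tag{1.1}$$

Distances on $\mathbb S^3\subset\mathbb R^4$ are chordal. The *separation* of $\Lambda$ is the least distance between two of its points, and its *covering radius* is the maximum of $d(x)=\operatorname{dist}(x,\Lambda)$. Our main result is

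**Theorem 1.2.** *Let $n=3$.*

*(a) For each $A>0$ there is a $k_0$ with the following property. If $\Lambda$ has $k\ge k_0$ points and its covering radius is at most $A$ times its separation, then every $g\in\mathcal M_\Lambda$ is nondegenerate. Hence $\mathcal M_\Lambda$ is a real analytic manifold of dimension $k$.*

*(b) Every finite set is contained, for each sufficiently large $k$, in a $k$-point set for which the conclusion of (a) holds.*

*(c) If $k$ points are chosen independently and uniformly on $\mathbb S^3$, then with probability at least $1-Ck^{-1/25}$ the space $\mathcal M_\Lambda$ is a real analytic manifold of dimension $k$.*

All three parts follow from one criterion. We call $\Lambda$ *$\delta$-separated* if its separation is at least $\delta$. For $M\ge1$ we call it *$M$-opaque* if every geodesic arc of length $M^{-3/4}$ is at distance less than $M^{-1}$ from $\Lambda$. This is a version of the dense forest condition, cf. [SW]. It becomes stronger as $M$ increases, and it holds if the covering radius is less than $M^{-1}$.

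**Theorem 1.3.** *For each $\kappa>1/2$ there is a $\delta_0>0$ such that the following holds whenever $\delta\le\delta_0$ and $\Lambda\subset\mathbb S^3$ is $\delta$-separated and $\delta^{-\kappa}$-opaque.*

*(i) If $\kappa>2/3$, every $g\in\mathcal M_\Lambda$ is nondegenerate.*

*(ii) Every $g\in\mathcal M_\Lambda$ is unmarked nondegenerate.*

*(iii) If $u_1^4g_0,\,u_2^4g_0\in\mathcal M_\Lambda$ and $u_1/u_2=1+O(d^\gamma)$ for some $\gamma>1$, then $u_1=u_2$.*

Part (iii) says that the map assigning to a metric its refined asymptotic parameters is injective. For these singular sets, this solves a problem posed in the introduction of [KMPS].

The idea is as follows. The integral of $u^5$ is universally bounded, so only a few punctures can influence the linearized equation appreciably at scale $\delta$. A decaying Jacobi field therefore behaves like a rational function of low degree. It must also vanish, in a suitable sense, at all the other punctures, and opacity makes this impossible. We make this precise with a Carleman weight having a well at each influential puncture. Weights of this kind were used on surfaces by Donnelly and Fefferman [DF].

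In §II we collect the facts about solutions that we need. In §III we replace a Jacobi field near a puncture by a smooth function, with an error estimate uniform in the necksize. The Carleman estimate is proved in §IV and the theorems in §V. In §VI we describe the limits of the method.

## II. Solutions and Their Jacobi Fields

We write $B(x,R)$ for a closed ball in $\mathbb S^3$, and $B_R$ for the open ball about $0$ in $\mathbb R^3$. In stereographic coordinates centered at any point,

$$g_0=\omega^4|dx|^2,\qquad \omega=(1+|x|^2/4)^{-1/2},\qquad Pf=-\omega^{-5}\Delta(\omega f),$$

and the chordal distance between $x$ and $y$ is $\omega(x)\omega(y)|x-y|$. A *bubble* is a function $\lambda^{1/2}\omega(\lambda(x-x_0))$.

In this section and the next, constants $C$ are absolute. The constants implicit in $O(\cdot)$ may depend on the solution.

### Universal Bounds

Let $u^4g_0\in\mathcal M_\Lambda$. Then $u\in L^5$, and (1.1) holds weakly on all of $\mathbb S^3$ [KMPS, §3]. Setting $d\mu=\frac34u^5\,dV_{g_0}$, we have

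$$u(x)=\frac1{4\pi}\int_{\mathbb S^3}\frac{d\mu(y)}{|x-y|}.\tag{2.1}$$

On $B=B(x,R)$, $R\le2$, this gives $u\ge\mu(B)/8\pi R$. Hence $\mu(B)\ge C^{-1}R^3(\mu(B)/R)^5$, and so

$$\mu(B(x,R))\le CR^{1/2}\quad\text{for all }R>0.\tag{2.2}$$

We also use Schoen's universal upper bound, recorded in [P]:

$$u\le C\,d^{-1/2}.\tag{2.3}$$

(Schoen's theorem that round balls in $\mathbb S^3\setminus\Lambda$ are convex for $g$ gives $|\nabla\log u|\le C/d$, and (2.3) then follows from (2.2).)

### Asymptotics

A function $\phi$ solves $L_g\phi=0$ exactly when $w=u\phi$ solves

$$Pw=Vw,\qquad V=\tfrac{15}4u^4.\tag{2.4}$$

We treat two cases together. In the *marked case*, $\phi\in L^2(dV_g)$, and then $\phi$ decays exponentially on each end [MPU1, §5]. In the *unmarked case*, $\phi=O(d^\gamma)$ with $\gamma>1$.

For $b\in\mathbb R^3$, the infinitesimal special conformal transformation acts on functions by

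$$X_bU=2(b\cdot x)\,x\cdot\nabla U-|x|^2\,b\cdot\nabla U+(b\cdot x)\,U.\tag{2.5}$$

It preserves harmonic functions and annihilates $|x|^{-1}$. It also takes a solution of $-\Delta U=\frac34U^5$ to a solution of the linearized equation.

**Lemma 2.6.** *In stereographic coordinates centered at $p\in\Lambda$, there is a $b\in\mathbb R^3$ such that $\omega w=X_b(\omega u)+O(|x|^{21/20})$. In the unmarked case, $b=0$.*

*Proof.* Put $t=-\log|x|$ and $\vartheta=x/|x|$. By [KMPS, Theorem 1] and elliptic estimates, $|x|^{1/2}\omega u=v(t)+O(e^{-t})$, with derivatives, where $v$ is a Delaunay solution and $0<v<1$. Thus $\psi=|x|^{1/2}\omega w$ decays exponentially and satisfies

$$\big(\partial_t^2+\Delta_{\mathbb S^2}-\tfrac14+\tfrac{15}4v^4\big)\psi=O(e^{-t})\,\psi.$$

On spherical harmonics of degree $0$ and $1$, the indicial roots of this operator are $0$ and $\pm1$. In higher degree, the maximum principle shows that they have modulus at least $(6+\frac14-\frac{15}4)^{1/2}>\frac{31}{20}$.

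The linear regularity theorem ([MPU1, Proposition 4.15], [KMPS, Corollary 1]) now gives first $\psi=O(e^{-\gamma't})$ for every $\gamma'<1$, and then

$$\psi=e^{-t}\big(\tfrac12v-v'\big)\,b\cdot\vartheta+O(e^{-31t/20}).$$

By (2.5), the leading term equals $|x|^{1/2}X_b(\omega u)+O(e^{-2t})$. In the unmarked case it must vanish. ∎

## III. Jacobi Fields Near a Single Puncture

In this section $U$ is a positive solution of $-\Delta U=\frac34U^5$ on $B_{10}\setminus\{0\}$, with $U\le C|x|^{-1/2}$. We suppose that $U=N+H$ on $B_8$, where $N$ is the Newtonian potential of $\frac34U^5\mathbf 1_{B_8}$ and $H$ is positive and harmonic. Set

$$\theta=\tfrac34\int_{B_8}U^5,\qquad\eta=H(0),\qquad V=\tfrac{15}4U^4.$$

Then $\theta\le C$. Also $\eta\le C\theta^{1/5}$, because $\eta$ is at most the mean of $U$ over $B_1$. The mean of $U$ over $|x|=s<8$ is at most $\eta+\theta/s$, so Harnack's inequality on spheres gives

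$$U\le C\eta+C\min\{|x|^{-1/2},\,\theta|x|^{-1}\}\quad\text{on }B_8.\tag{3.1}$$

It follows that, on $B_8$,

$$V\le C\min\{|x|^{-2},\ \theta^{4/5}|x|^{-5/2}\},\qquad\int_{B_8}|x|\,U^5\le C(\eta^5+\theta^3).\tag{3.2}$$

Below, $w$ solves $-\Delta w=Vw$ on $B_{10}\setminus\{0\}$, and $\|w\|_*$ is its norm in $L^2(B_6\setminus B_3)$.

### Two Uniform Estimates

**Lemma 3.3.** *If $w=O(|x|^{-1/2})$, then $|w|\le C\|w\|_*$ on $\{\frac12\le|x|\le4\}$.*

*Proof.* The bounded function $\psi=|x|^{1/2}w$ satisfies $|\mathcal D\psi|\le C|\psi|$, where $\mathcal D=\partial_t^2+\Delta_{\mathbb S^2}-\frac14$. Let $J$ be a positive integer. On harmonics of degree $j$, the operator $e^{-Jt}\mathcal De^{Jt}$ has symbol $(i\xi+J)^2-(j+\frac12)^2$, whose modulus is at least $J/2$. Hence

$$\|e^{-Jt}\chi\psi\|_{L^2}\le\tfrac2J\,\|e^{-Jt}\mathcal D(\chi\psi)\|_{L^2},$$

where $\chi$ is a cutoff equal to $1$ on $B_4$ and supported in $B_5$.

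Fix $J$ large enough to absorb the term $\chi\mathcal D\psi$. The commutator terms are at most $C\|w\|_*$ by Caccioppoli's inequality. This bounds $w$ in $L^2(B_6\setminus B_{1/4})$, and interior estimates finish the proof. ∎

The next lemma is proved by blow-up in a weighted norm, as in [KMPS, §7].

**Lemma 3.4.** *There is a $\theta_0>0$ such that if $\theta\le\theta_0$ and $w=O(|x|^{21/20})$, then*

$$|w(x)|\le C|x|^{21/20}\sup_{1\le|y|\le4}|w(y)|\quad\text{on }B_4.$$

*Proof.* Otherwise there are $U_i$ and $w_i$ with

$$\theta_i\to0,\qquad\sup_{B_4}|x|^{-21/20}|w_i|=1,\qquad\sup_{1\le|x|\le4}|w_i|\to0.$$

Choose $x_i$ at which the first supremum is attained up to a factor of $2$. By (3.1), $U_i\to0$ locally uniformly on $B_8\setminus\{0\}$. Any limit of the $w_i$ is therefore harmonic on $B_4\setminus\{0\}$, and it is zero since it vanishes on an annulus. Thus $x_i\to0$.

Along a subsequence, $|x_i|^{1/2}U_i(|x_i|x)$ and $|x_i|^{-21/20}w_i(|x_i|x)$ converge on $\mathbb R^3\setminus\{0\}$. The limits are a solution $U_\infty\ge0$ and a nonzero solution $w_\infty$ of the linearized equation, with $|w_\infty|\le|x|^{21/20}$.

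The radial Pohožaev invariant is unchanged by dilations. Computing it for $U_i$ on $|x|=1$ shows that it vanishes for $U_\infty$. By the classification in [CGS], $U_\infty$ is zero, a bubble, or a Delaunay solution, and the last has nonzero invariant. Hence $U_\infty$ is smooth. So $w_\infty$ is smooth as well, with $w_\infty(0)=0$ and $\nabla w_\infty(0)=0$.

If $U_\infty=0$, then $w_\infty$ is affine, hence zero.

If $U_\infty$ is a bubble, translate and dilate so that it equals $\omega$, and expand $w_\infty$ in spherical harmonics. A component of degree $j\ge2$ is $o(|x|^j)$ at infinity, and hence $O(|x|^{-j-1})$. Divided by $\omega$, it extends to an element of the nullspace of $\Delta_{g_0}+3$. That nullspace consists of the linear functions, so the component vanishes.

In degrees $0$ and $1$, the radial solution regular at the origin is unique up to scale, and it comes from a linear function. Thus $w_\infty/\omega$ is the restriction to $\mathbb S^3$ of a linear function. It vanishes together with its gradient at a point, so again $w_\infty=0$. This is a contradiction. ∎

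### Removing the Singularity

**Proposition 3.5.** *Suppose that $w=X_bU+O(|x|^{21/20})$. Put $e=\min\{1,\theta+\theta^3/\eta\}$; if $b=0$ one may instead put $e=\min\{1,\theta\}$. Then there is an $f\in C^\infty(B_{10})$ with*

$$f=w\ \text{ outside }B_2,\qquad f(0)=0,\qquad\sup_{B_2}|\Delta f|\le Ce^{1/2}\|w\|_*.$$

*Proof.* Let $\mathcal A=\{1\le|x|\le2\}$. It suffices to find a harmonic function $h$ on $B_4$ with

$$h(0)=0,\qquad\|w-h\|_{C^1(\mathcal A)}\le Ce^{1/2}\|w\|_*.\tag{3.6}$$

Indeed, $V\le Ce^{1/2}$ on $\mathcal A$ by (3.2). So, by Lemma 3.3, we may take $f=\chi h+(1-\chi)w$, where $\chi$ is supported in $B_2$ and equals $1$ on $B_1$.

Let $e_0\le\min\{1,\theta_0\}$ be a small absolute constant. If $e\ge e_0$, then $h=0$ works by Lemma 3.3. Suppose that $e<e_0$, and put

$$w'=w-X_bU,\qquad S=\sup_{1\le|x|\le4}|w'|.$$

Lemma 3.4 and (3.2) give

$$|Vw'|\le CS\min\{|x|^{-19/20},\ \theta^{4/5}|x|^{-3/2}\}\quad\text{on }B_4.$$

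Let $N'$ be the Newtonian potential of $Vw'\mathbf 1_{B_4}$. It is $C^1$, and $w'-N'$ is harmonic in $B_4$. The last bound shows that

$$|N'(0)|+\|N'\|_{C^1(\mathcal A)}\le C\theta^{4/5}S,\qquad|\nabla N'(0)|\le o(1)\,S,$$

where $o(1)\to0$ as $e_0\to0$, by dominated convergence.

Next consider $X_bU=X_bH+X_bN$. The function $X_bH$ is harmonic and equals $\eta\,b\cdot x$ to first order at $0$. By Harnack's inequality it is bounded by $C\eta|b|$ on $\overline{B_4}$.

On $\{1\le|x|\le4\}$, the function $N-\theta/(4\pi|x|)$ has $C^2$ norm at most $C(\eta^5+\theta^3)$. For the mass in $B_{1/2}$ this is the moment bound in (3.2). For the remaining mass it follows from (3.1) and interior estimates. Since $X_b|x|^{-1}=0$, we get

$$\|X_bN\|_{C^1(1\le|x|\le4)}\le C\eta|b|\,(\eta^4+\theta^3/\eta)\le Ce^{1/2}\eta|b|.$$

Now define $h=X_bH+w'-N'+N'(0)$. Then $h$ is harmonic, $h(0)=0$, and $\nabla h(0)=\eta b-\nabla N'(0)$. Moreover $w-h=X_bN+N'-N'(0)$, so

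$$\|w-h\|_{C^1(\mathcal A)}\le Ce^{1/2}(S+\eta|b|).\tag{3.7}$$

Lemma 3.3 gives $S\le C\|w\|_*+C\eta|b|$. The estimate $|\nabla h(0)|\le C\sup_{|x|=1}|h|$ and (3.7) give

$$\eta|b|\le C\|w\|_*+o(1)(S+\eta|b|).$$

For small $e_0$ these two inequalities imply $S+\eta|b|\le C\|w\|_*$. Then (3.7) becomes (3.6). ∎

## IV. A Carleman Estimate on the Sphere

Our weights are sums of many radial functions. They have critical points, and their gradients vary greatly in size. We therefore begin with two model estimates which are uniform in the linear part of the weight.

Throughout this section $\beta\in(0,1)$ is fixed, constants may depend on $\beta$, and $\|\cdot\|$ is the $L^2$ norm.

### Linear Weights

The following estimates are of a type familiar from complex geometrical optics, cf. [HT].

**Lemma 4.1.** *Let $Z\ge0$, $v\in C_c^\infty(B_R)$ and $F=\|e^{Zx_1}\Delta(e^{-Zx_1}v)\|$. Then*

*(a) $Z\|\partial_1v\|+\|\nabla\partial_1v\|\le CF$;*

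*(b) $(Z+R^{-1})\|v\|+\|\nabla v\|\le CRF$;*

*(c) $\|\nabla v\|^2\le F\|v\|+Z^2\|v\|^2$ and $\|\nabla^2v\|\le F+Z^2\|v\|$;*

*(d) $|v(x)-v(x')|^2\le CR^\beta|x-x'|^{1-\beta}F^2$.*

*Proof.* The conjugated operator has symbol $\Sigma(\xi)=Z^2-|\xi|^2-2iZ\xi_1$. Thus $2Z|\xi_1|\le|\Sigma|$ and $|\xi|^2\le|\Sigma|+Z^2$. Treating $|\xi|\le2Z$ and $|\xi|\ge2Z$ separately, we also get $|\xi||\xi_1|\le2|\Sigma|$. This proves (a) and (c). Part (b) follows from (a) and Poincaré's inequality in $x_1$.

For (d), scale so that $R=1$. By (b), $\|(1+Z+|\Sigma|)\hat v\|\le CF$. By the Cauchy–Schwarz inequality it is enough to bound

$$\int_{\mathbb R^3}|\xi|^{1-\beta}\,(1+Z+|\Sigma|)^{-2}\,d\xi$$

independently of $Z$.

Where $|\xi|\ge2Z$ we have $|\Sigma|\ge\frac34|\xi|^2$, which suffices. The remaining region matters only if $Z\ge1$. There $|\Sigma|$ is at least $Z/C$ times the distance to the circle $\{\xi_1=0,\ |\xi|=Z\}$. Its contribution is therefore at most $CZ^{-\beta}\log(2+Z)$. ∎

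### Quadratic Weights

The hypothesis of the next lemma implies Hörmander's pseudoconvexity condition [Hö] wherever $\nabla q\ne0$. We need the estimate to hold across a saddle point as well.

**Lemma 4.2.** *Let $q$ be a real quadratic polynomial on $\mathbb R^3$. Suppose that the eigenvalues $\lambda_1\le\lambda_2\le\lambda_3$ of its Hessian satisfy $|\lambda_j|\le c_0^{-1}$ and $\lambda_1+\lambda_2\ge c_0>0$. Then*

$$\|e^qf\|+\|e^q\nabla f\|\le C(c_0)\,\|e^q\Delta f\|\qquad\text{for all }f\in C_c^\infty(\mathbb R^3).$$

*Proof.* Diagonalize the Hessian and put

$$v=e^qf,\qquad A_j=\partial_j+\partial_jq,\qquad\mathcal Q=\sum_j A_j^2.$$

Then $e^q\partial_jf=-A_j^*v$, $e^q\Delta f=\mathcal Q^*v$ and $[A_i,A_j^*]=2\lambda_j\delta_{ij}$. The commutation relations give $\|A_j^*v\|^2=\|A_jv\|^2+2\lambda_j\|v\|^2$. They also give the following case of an identity of Trèves [T]:

$$\|\mathcal Q^*v\|^2=\|\mathcal Qv\|^2+8\sum_j\lambda_j\|A_jv\|^2+8\sum_j\lambda_j^2\|v\|^2.\tag{4.3}$$

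To control the term with $j=1$, write the polar decomposition $A_1^2=\mathcal J|A_1^2|$ in the variable $x_1$. Here $\mathcal J$ is a contraction commuting with $A_2$ and $A_3$. Concretely, it is a shift in the Hermite basis, or a Fourier multiplier if $\lambda_1=0$. With $\mathcal N=A_1^*A_1$ we have

$$|A_1^2|=\big(\mathcal N(\mathcal N-2\lambda_1)\big)^{1/2}\ge\mathcal N-2\lambda_1^+,$$

$$\langle|A_1^2|v,v\rangle=\langle\mathcal J^*\mathcal Qv,v\rangle-\sum_{j=2,3}\langle\mathcal J^*A_jv,A_j^*v\rangle.$$

Consequently

$$\|A_1v\|^2\le\|\mathcal Qv\|\|v\|+\sum_{j=2,3}\big(\|A_jv\|^2+\lambda_j\|v\|^2\big)+2\lambda_1^+\|v\|^2.\tag{4.4}$$

Let $s=\max\{0,-\lambda_1\}$, so that $\lambda_j-s\ge c_0/2$ for $j=2,3$. Inserting (4.4) in (4.3) gives

$$\|\mathcal Q^*v\|^2\ge\big(\|\mathcal Qv\|-4s\|v\|\big)^2+8\sum_{j=2,3}(\lambda_j-s)\big(\|A_jv\|^2+\lambda_j\|v\|^2\big)-8s^2\|v\|^2.\tag{4.5}$$

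Together, (4.4) and (4.5) show that

$$\sum_j\big(\|A_jv\|+\|A_j^*v\|\big)\le C\big(\|\mathcal Q^*v\|+\|v\|\big).\tag{4.6}$$

It remains to prove that $\|v\|\le C\|\mathcal Q^*v\|$. If $s\le\lambda_2/2$, this follows from (4.5), whose right side is then at least $6\lambda_2^2\|v\|^2$.

Suppose that $s\ge\lambda_2/2$. All the $|\lambda_j|$ are now at least $c_0/4$, so by translating we may assume that $q$ is homogeneous. Then (4.6) bounds $\|\nabla v\|+\||x|v\|$. If the desired inequality failed along a sequence, Rellich's theorem would give a limiting weight $q$, with $0<s<\lambda_2$, and a nonzero harmonic function $f$ on $\mathbb R^3$ with $e^qf\in L^2$.

Choose $s<a<a'<a''<\lambda_2$ and write $x=(x_1,x')$. By the mean value property, $f$ and its derivatives of order at most two are bounded by $C\exp(\frac12ax_1^2-\frac12a''|x'|^2)$.

Let $\hat f(x_1,\xi)$ be the Fourier transform in $x'$. As functions of $x_1$, the expressions $\partial_1\hat f\pm|\xi|\hat f$ are multiples of $e^{\pm|\xi|x_1}$. Evaluating them at $x_1=\pm|\xi|/a$ shows that, for each fixed $x_1$,

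$$|\hat f(x_1,\xi)|\le C(x_1)\,e^{-|\xi|^2/2a'}.$$

Hardy's theorem [Ha] states that a function which is $O(e^{-a''|x'|^2/2})$, and whose Fourier transform is $O(e^{-|\xi|^2/2a'})$, vanishes if $a''>a'$. (The planar case follows from the one-dimensional case by integrating over parallel lines.) So $f=0$, a contradiction. ∎

### The Global Estimate

Let $\Gamma\subset\mathbb S^3$ be finite. For $y\in\Gamma$ let $c_y>0$ and $0<r_y\le2$, and put $\rho_y(x)=(r_y^2+|x-y|^2)^{1/2}$. Define

$$\varphi=\sum_yc_y\rho_y^\beta,\qquad m=\sum_yc_y\rho_y^{\beta-2},\qquad\ell=m^{-1/2},\qquad\Theta=\sum_yc_y.\tag{4.7}$$

**Proposition 4.8.** *There are constants $C_0$ and $C$, depending only on $\beta$, with the following property. Suppose that $\Theta\ge1$, that $\rho_y\ge C_0\ell$ on $\mathbb S^3$ for every $y\in\Gamma$, and that $\Lambda$ is $C_0\Theta$-opaque.*

*Then $|\nabla\ell|\le1/100$, and $\mathbb S^3$ is covered by balls $B^i=B(x_i,\ell_i)$, $\ell_i=\ell(x_i)$, such that*

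$$\int e^{2\varphi}\big(m^2f^2+m|\nabla f|^2\big)+\sum_i\sup_{B^i\setminus\Lambda}\frac{e^{2\varphi}f^2}{\ell_i^\beta\,d^{1-\beta}}\le C\int e^{2\varphi}|Pf|^2\tag{4.9}$$

*for every $f\in C^\infty(\mathbb S^3)$ vanishing on $\Lambda$.*

*Proof.* For $j\le3$ we have $|\nabla^j\varphi|\le C\sum c_y\rho_y^{\beta-j}$. Since $C_0\ell\le\rho_y\le\sqrt8$,

$$|\nabla\varphi|+|\nabla^2\varphi|\le Cm,\qquad|\nabla^3\varphi|+|\nabla m|\le CC_0^{-1}m^{3/2},\qquad m\ge\Theta/8.\tag{4.10}$$

In particular $\ell+|\nabla\ell|\le C/C_0$.

The function $z=|x-y|^2$ satisfies $\nabla^2z=(2-z)g_0$ and $|\nabla z|^2\le4z$. Hence the trace of $\nabla^2\rho_y^\beta$ on any tangent $2$-plane $\Pi$ is at least $\beta(\beta-z)\rho_y^{\beta-2}$. Summing over $y$,

$$\operatorname{tr}_\Pi\nabla^2\varphi\ge\beta^2m-3\Theta.\tag{4.11}$$

*Step 1: a local estimate.* We claim that there is a constant $C_1=C_1(\beta)$ with the following property. Given $K\ge1$, if $C_0$ is large enough in terms of $K$, then

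$$\ell_0^{-2}\|e^\varphi f\|+\ell_0^{-1}\|e^\varphi\nabla f\|\le C_1\|e^\varphi Pf\|,\qquad\ell_0=\ell(x_0),\tag{4.12}$$

whenever $f$ vanishes on $\Lambda$ and is supported in $B(x_0,K\ell_0)$.

Use stereographic coordinates centered at $x_0$. The support lies in $B_R$ with $R=2K\ell_0\le1$. Replacing $f$ by $\omega f$, we may replace $P$ by $\Delta$.

Suppose first that $\beta^2m(x_0)\ge6\Theta$. On $B_R$, the weight differs from its quadratic Taylor polynomial by at most $CK^3/C_0\le1$. After dilation by $\ell_0$, (4.10) and (4.11) show that this polynomial satisfies the hypotheses of Lemma 4.2, with $c_0$ depending only on $\beta$. This gives (4.12).

Suppose next that $\beta^2m(x_0)<6\Theta$. Then $\ell_0$ is comparable to $\Theta^{-1/2}$. Rotate so that $\nabla\varphi(x_0)=(Z,0,0)$ with $Z\ge0$. By (4.10),

$$Z_*:=Z+\ell_0^{-1}\le C\Theta,\qquad|\varphi-\varphi(0)-Zx_1|\le CK^2\ \text{ on }B_R.$$

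Let $v=e^{Zx_1}f$, and let $F$ be as in Lemma 4.1.

Put $M=C_0\Theta$. Tile $\mathbb R^3$ by boxes with side $l_1=10M^{-3/4}$ in the $x_1$ direction and side $l_2=10M^{-1}$ in the other two. Every box meeting $B_R$ contains a point of $\Lambda$. To see this, apply opacity to the geodesic arc of length $M^{-3/4}$ which is centered in the box and tangent to its long axis. This arc stays within $CM^{-3/2}$ of the axis.

On the unit cube, an $H^2$ function vanishing at some point satisfies $\|v\|\le C(\|\nabla v\|+\|\nabla^2v\|)$. Rescaling this inequality to each box and summing gives

$$\|v\|\le C\big(l_1\|\partial_1v\|+l_2\|\nabla v\|+l_1^2\|\nabla\partial_1v\|+l_2^2\|\nabla^2v\|\big).$$

Multiply by $Z_*$ and use Lemma 4.1(a)–(c). Since $l_2\le l_1$, we obtain

$$Z_*\|v\|\le C\big(Kl_1+Kl_2\Theta\ell_0+l_1^2\Theta\big)F+C(l_2\Theta)^2Z_*\|v\|.$$

Here $l_2\Theta=10/C_0$ and $l_1+l_1^2\Theta\le CC_0^{-3/4}\ell_0$. Thus

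$$Z_*\|v\|\le\epsilon\,\ell_0F,\qquad\epsilon=CKC_0^{-3/4}\le1.$$

Lemma 4.1(c) then gives $\|\nabla v\|^2\le2\epsilon\ell_0^2F^2$. So (4.12) holds with the constant $Ce^{CK^2}\epsilon^{1/2}$, which is at most $1$ for large $C_0$. This proves the claim.

*Step 2: patching.* The function $K\ell$ is small and has small Lipschitz constant. Hence there is a partition of unity $\sum\chi_j^2=1$, subordinate to balls $B(x,K\ell(x))$, with $|\nabla^i\chi_j|\le C(K\ell)^{-i}$ for $i\le2$, and with overlap bounded independently of $K$.

Let $I$ be the integral on the left of (4.9). Apply (4.12) to each $\chi_jf$, square, and sum. The result is

$$I\le C\int e^{2\varphi}|Pf|^2+CK^{-2}I,$$

with $C$ independent of $K$. Fix $K$ large enough to absorb the last term, and then fix $C_0$.

*Step 3: the suprema.* Choose the covering $\{B^i\}$ so that the tripled balls have bounded overlap. In coordinates centered at $x_i$, set

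$$v=\chi\,e^{\varphi(x_i)+\nabla\varphi(x_i)\cdot x}\,\omega f,$$

where $\chi$ equals $1$ on $2B^i$ and is supported in $3B^i$. On $3B^i$ the exponent differs from $\varphi$ by a bounded amount. So the quantity $F$ of Lemma 4.1 satisfies

$$F^2\le C\int_{3B^i}e^{2\varphi}\big(|Pf|^2+m|\nabla f|^2+m^2f^2\big).$$

Every $x\in B^i$ is within distance $Cd(x)$ of a zero of $v$. If $d(x)\le\ell_i$, take the nearest point of $\Lambda$; otherwise take a point of $\partial(3B^i)$. Lemma 4.1(d) therefore bounds the $i$th supremum by $CF^2$. Summing over $i$ and using Step 2 completes the proof. ∎

## V. The Moduli Space

### Nondegeneracy

We prove parts (i) and (ii) of Theorem 1.3 by showing that the function $w$ of §II vanishes.

Put $\kappa_0=2/3$ in the marked case and $\kappa_0=1/2$ in the unmarked case. Fix $\beta>0$ with $\kappa_0+\beta<\min\{\kappa,1\}$. We shall choose small constants $\tau\le1$, $\sigma\le1/100$ and $\delta_0\le1$, in that order. Constants $C$ depend only on $\beta$. Set $r=\sigma\delta$.

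*Step 1: removing the singularities.* In stereographic coordinates at $p\in\Lambda$, let $D_p(s)=\{|x|<sr\}$ and $U(x)=r^{1/2}(\omega u)(rx)$. By (2.1) and (2.3), $U$ satisfies the hypotheses of §III. The numbers $\theta$ and $\eta$ are comparable to $r^{-1/2}a_p$ and $r^{1/2}z_p$ respectively, where

$$a_p=\mu(D_p(8)),\qquad z_p=\int_{\mathbb S^3\setminus D_p(8)}\frac{d\mu(y)}{|p-y|}.$$

Enlarge $\Lambda$ to a maximal $\delta$-separated set $\Gamma$. Partition $\mathbb S^3$ into its Voronoi cells $Q_y\subset B(y,\delta)$, $y\in\Gamma$. Define numbers $e_y$ as follows.

- Start with $e_y=r^{-1/2}\mu(Q_y)$.
- In the marked case, add $\min\{1,a_p^3/(r^2z_p)\}$ at each $p\in\Lambda$.
- Add $1$ at one arbitrarily chosen point of $\Gamma$.

By Lemma 2.6, Proposition 3.5 applies at every puncture. It gives a function $f\in C^\infty(\mathbb S^3)$ which vanishes on $\Lambda$, equals $w$ outside the balls $D_p(2)$, and satisfies

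$$\int_{D_p(2)}|Pf|^2\le C\min\{1,e_p\}\,r^{-4}\int_{D_p(6)\setminus D_p(3)}f^2.\tag{5.1}$$

*Step 2: a growth bound.* We claim that the measure $\nu$ with mass $e_y$ at each $y\in\Gamma$ satisfies

$$\nu(B(x,R))\le C(R/r)^{\kappa_0}\quad\text{for }R\ge\delta.\tag{5.2}$$

For the terms $r^{-1/2}\mu(Q_y)$, this follows from (2.2).

For the marked terms, let $a$ be the sum of the $a_p$ over $p\in\Lambda\cap B(x,R)$. Then $a\le CR^{1/2}$ by (2.2). All but at most one of these points have $a_p\le a/2$, and hence $z_p\ge a/6R$. Using $\min\{1,s\}\le s^{1/3}$, we find

$$\sum_p\min\Big\{1,\frac{a_p^3}{r^2z_p}\Big\}\le1+a\Big(\frac{6R}{r^2a}\Big)^{1/3}\le1+C(R/r)^{2/3}.$$

This proves (5.2).

*Step 3: the weight.* For $y\in\Gamma$, let $r_y$ be the least $R\ge r$ such that

$$\nu(B(y,R))\,(R/r)^\beta\ge\tau.\tag{5.3}$$

Since $\nu(\mathbb S^3)\ge1$, we have $r_y\le2$. Put $c_y=\tau^{-2}r^{-\beta}e_y$, and define $\varphi$, $m$, $\ell$ and $\Theta$ by (4.7).

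If $y'\in\Gamma\cap B(y,r_y)$, then $B(y',2r_y)\supset B(y,r_y)$. So $r_{y'}\le2r_y$, and therefore $\rho_{y'}\le4\rho_y$. Keeping only these terms in the sum defining $m$, we get

$$m\ge\tau^{-1}r_y^{-\beta}(4\rho_y)^{\beta-2}\ge(16\tau)^{-1}\rho_y^{-2}\qquad\text{for every }y\in\Gamma.\tag{5.4}$$

Thus $\rho_y\ge C_0\ell$ if $\tau$ is small. By (5.2),

$$1\le\Theta\le C\tau^{-2}(\sigma\delta)^{-\kappa_0-\beta}.$$

Once $\tau$ and $\sigma$ are fixed, we can therefore choose $\delta_0$ so that $C_0\Theta\le\delta^{-\kappa}$. Then Proposition 4.8 applies.

We must also compare the values of $\varphi$ on the two regions in (5.1). Sum over dyadic shells, using (5.2) and $\kappa_0+\beta<1$. On $D_p(6)$ this gives

$$\Big|\nabla\sum_{y\ne p}c_y\rho_y^\beta\Big|\le C\tau^{-2}r^{-\beta}\sum_{y\ne p}e_y|p-y|^{\beta-1}\le C\tau^{-2}\sigma^{1-\kappa_0-\beta}\,r^{-1}.$$

Choose $\sigma$, in terms of $\tau$, so that the right side is at most $r^{-1}$. The remaining term $c_p\rho_p^\beta$ increases with the distance from $p$. Hence

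$$\sup_{D_p(2)}\varphi\le\inf_{D_p(6)\setminus D_p(3)}\varphi+C.$$

Define $W$ to be $0$ on the balls $D_p(2)$, to be $V+\min\{1,e_p\}^{1/2}r^{-2}$ on the annuli $D_p(6)\setminus D_p(3)$, and to be $V$ elsewhere. Then (2.4) and (5.1) give

$$\mathcal E:=\int e^{2\varphi}|Pf|^2\le C\int e^{2\varphi}W^2f^2.\tag{5.5}$$

On the support of $W$ we have $d\ge r$, and there (2.3) gives $V^2d\le Cu^6\le Cr^{-1/2}u^5$. It follows that

$$W\le Cd^{-2},\qquad\int_{Q_y}W^2\,d(x)\,dV_{g_0}\le Ce_y.\tag{5.6}$$

*Step 4: absorption.* Let $E$ be the set of points $x$ such that $r_y>\max\{r,|x-y|\}$, where $Q_y$ is the cell containing $x$.

Suppose that $x\in Q_y\setminus E$ and $W(x)\ne0$. Both $r$ and $|x-y|$ are at most $d(x)$, so $\rho_y(x)\le2d(x)$. By (5.4) and (5.6), $W(x)\le C\tau m(x)$. Hence (4.9) gives

$$\int_{\mathbb S^3\setminus E}e^{2\varphi}W^2f^2\le C\tau^2\mathcal E.\tag{5.7}$$

Next, let $Y_i$ be the set of $y\in\Gamma$ whose cells meet $E\cap B^i$. If $y\in Y_i$ and $x\in Q_y\cap E\cap B^i$, then by (5.4)

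$$2r_y\ge\rho_y(x)\ge\frac{\ell(x)}{4\sqrt\tau}\ge\frac{\ell_i}{8\sqrt\tau}.$$

For small $\tau$ this gives $r_y>\max\{r,4\ell_i\}$. So (5.3) fails for $R=\max\{r,4\ell_i\}$, and in particular

$$\nu(B(y,4\ell_i))\,(\ell_i/r)^\beta\le\tau.$$

Now $Y_i\subset B(x_i,\ell_i+\delta)$. If $\ell_i\ge\delta$, then $Y_i\subset B(y,4\ell_i)$ for any one of its points $y$. If $\ell_i<\delta$, then $Y_i$ has at most $C$ points, since $\Gamma$ is $\delta$-separated. In both cases $\nu(Y_i)(\ell_i/r)^\beta\le C\tau$. By (5.6), and since $d\ge r$ on the support of $W$,

$$\int_{E\cap B^i}\ell_i^\beta\,d^{1-\beta}\,W^2\le C(\ell_i/r)^\beta\,\nu(Y_i)\le C\tau.$$

Multiply by the $i$th supremum in (4.9) and sum over $i$. This gives

$$\int_Ee^{2\varphi}W^2f^2\le C\tau\mathcal E.\tag{5.8}$$

By (5.5), (5.7) and (5.8), $\mathcal E\le C\tau\mathcal E$. Choosing $\tau<1/C$, we conclude that $Pf=0$, and so $f=0$. Thus $w$ vanishes on an open set. Being real analytic on $\mathbb S^3\setminus\Lambda$, it vanishes identically. This proves (i) and (ii). ∎

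### Uniqueness from Asymptotic Data

To prove Theorem 1.3(iii), put

$$w=u_1-u_2,\qquad V=\tfrac34\sum_{j=0}^4u_1^ju_2^{4-j},\qquad u=u_1+u_2,\qquad\mu=\mu_1+\mu_2.$$

Then $Pw=Vw$, $0\le V\le Cu^4$, and $d\mu$ is comparable to $u^5dV_{g_0}$. We repeat the argument for the unmarked case, taking $N$, $H$, $\theta$ and $\eta$ to be the sums of the corresponding quantities for $u_1$ and $u_2$.

The statements (2.1)–(2.3), (3.1) and (3.2) hold for the sum because they hold for each summand. The two solutions have the same Delaunay model on each end, so Lemma 2.6 holds with $b=0$.

The only other use of the form of $V$ is the blow-up in Lemma 3.4. This now produces two limits $U_{1,\infty}$ and $U_{2,\infty}$, each of which is zero or a bubble. If they agree, the argument is unchanged.

If they differ, then $w_\infty$ is a nonzero multiple of their difference. So they have the same value and gradient at $0$, and in particular both are bubbles. For a bubble, $U^{-2}=\alpha|x|^2+\xi\cdot x+\alpha'$ with $4\alpha\alpha'-|\xi|^2=1$. Hence a bubble is determined by its value and gradient at $0$, which is a contradiction.

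Thus Lemma 3.4 remains valid, and Steps 1–4 give $w=0$. ∎

### Well-Distributed and Random Configurations

*Proof of Theorem 1.2.* (a) The separation $\delta$ is at most $Ck^{-1/3}$. For large $k$, the covering radius is therefore at most $A\delta<\delta^{3/4}$, and $\Lambda$ is $\delta^{-3/4}$-opaque. Apply Theorem 1.3(i) with $\kappa=3/4$, and then [MPU1, Corollary 5.5].

(b) Add points one at a time, each as far as possible from those already present. The covering radius decreases to zero. Once it is below the separation of the original set, it never again exceeds the separation of the current set. So (a) applies with $A=1$ at every sufficiently late stage.

(c) Put $\delta=k^{-0.68}$, $\kappa=0.51$ and $M=\delta^{-\kappa}$. Let $\mathcal O$ be the open set of configurations which are $M$-opaque and have separation greater than $\delta$.

The separation condition fails with probability at most $Ck^2\delta^3=Ck^{-1/25}$.

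For opacity, choose at most $CM^5$ arcs of length $M^{-3/4}$ such that every arc of this length is within Hausdorff distance $1/2M$ of one of them. The open $1/2M$-neighborhood of each chosen arc has volume at least $M^{-11/4}/C\ge k^{-0.96}/C$. So opacity fails with probability at most $CM^5\exp(-k^{0.04}/C)$. Thus $\mathcal O$ has probability at least $1-Ck^{-1/25}$.

We may assume that $k$ is large. By Theorem 1.3(ii), every metric whose singular set lies in $\mathcal O$ is unmarked nondegenerate. By the result of [MPU2] quoted in §I, the part of $\mathcal M_k$ lying over $\mathcal O$ is a real analytic manifold of dimension $4k$. Its projection to the $3k$-dimensional manifold $\mathcal O$ is analytic. By Sard's theorem, almost every $\Lambda\in\mathcal O$ is a regular value. For such $\Lambda$, the fiber $\mathcal M_\Lambda$ is a real analytic manifold of dimension $k$. ∎

## VI. Concluding Remarks

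The strongest statement one could ask for is that $\mathcal M_\Lambda$ is a $k$-dimensional manifold for every $n$ and every $\Lambda$. We have not proved this. Our argument needs many punctures, and it does not apply to sets with few points or to sets clustered at widely different scales. The hypotheses of Theorem 1.3 need only hold after a conformal transformation of $\mathbb S^3$, since its conclusions are conformally invariant.

The dimension enters in two essential places. First, in dimension $n$ the exponent in (2.2) is $(n-2)/2$, and Step 3 of §V requires it to be less than one. Second, Lemma 4.1(d) depends on the embedding of $H^2$ in a Hölder space. Both fail, at the borderline, when $n=4$.

The proof also does not identify the manifolds that it produces. It would be interesting to know whether, for the singular sets of Theorem 1.2(a), the space $\mathcal M_\Lambda$ is diffeomorphic to $\mathbb R^k$, as it is for the Delaunay family when $k=2$.
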